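# Short proofs of the Dao–Iyama–Takahashi–Vial theorems on noncommutative resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dao, Iyama, Takahashi and Vial proved that a noncommutative resolution forces a quotient of the Grothendieck group to be finitely generated. Using Riemann–Roch, Chow groups and Hodge theory, they deduced that certain graded rings with a noncommutative resolution have rational singularities. We give short, independent proofs of both theorems. The first uses one projective resolution and Nakayama's lemma, and the second uses an alternating sum of traces. The second argument also shows that the grading, the Cohen–Macaulay hypothesis and the hypothesis on the punctured spectrum are unnecessary.

## 1. Introduction

Let $R$ be a commutative noetherian ring. Following [DITV], a finitely generated $R$-module $M$ gives a *noncommutative resolution* (NCR) if $M$ is faithful and $\operatorname{End}_R(M)$ has finite global dimension.

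Let $\tau\subseteq R$ be the ideal generated by the elements $f(m)$, for $f\in\operatorname{Hom}_R(M,R)$ and $m\in M$. The *non-generating locus* of $M$ is $\operatorname{NG}(M)=\operatorname{supp}(R/\tau)$. We write $G_0(R)$ for the Grothendieck group of finitely generated $R$-modules, which is denoted $K_0(R)$ in [DITV].

A normal variety $V$ in characteristic zero has *rational singularities* if $R^ng_*\mathcal O_Z=0$ for all $n>0$, for one (equivalently, every) resolution of singularities $g\colon Z\to V$. This is a local condition. The same definition applies to excellent normal $\mathbb Q$-schemes.

The paper [DITV] has two principal results, its main technical theorem and the application featured in its introduction. We prove both. Numbering refers to the arXiv version.

**Theorem A** ([DITV, Theorem 2.5]). *Let $R$ be semilocal and let $M$ give an NCR. Let $G$ be the quotient of $G_0(R)$ by the subgroup generated by the classes of modules supported in $\operatorname{NG}(M)$. Then $G$ is finitely generated.*

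**Theorem B** (cf. [DITV, Theorem 3.11]). *Let $R$ be a normal standard graded algebra over a field $k$ of characteristic zero, with irrelevant ideal $\mathfrak m$. Suppose that $\operatorname{Spec}R\setminus\{\mathfrak m\}$ has rational singularities and that $R$ has an NCR. Then $\operatorname{Spec}R$ has rational singularities.*

In [DITV], Theorem B has the further hypotheses that $R$ is Cohen–Macaulay and $k\subseteq\mathbb C$.

### Previous work

The proof of Theorem A in [DITV] constructs an exact dense functor into a Serre quotient of the module category. It then applies Heller's theorem on Grothendieck groups of quotient categories and the Fuller–Shutters theorem on indecomposable projective modules.

Theorem B is deduced there from Theorem A. The deduction uses base change to $\mathbb C$, singular Riemann–Roch, Kurano's exact sequence of Chow groups, the Bloch–Srinivas decomposition of the diagonal, Hodge theory, and Watanabe's criterion for rationality. I know of no later simplification of either proof.

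Rationality was also known in two other settings. In dimension two, see [DITV, Corollary 3.3] and its extension to normalizations of non-normal rings in [DFI, §3]. In any dimension, Stafford and Van den Bergh [SV] proved it for the centre of a homologically homogeneous affine algebra over an algebraically closed field of characteristic zero. Ingalls and Yasuda [IY] refined their result. Homological homogeneity is a much stronger condition than finite global dimension.

### What is new

* The proof of Theorem A (§2) keeps the idea from [DITV] of comparing $G$ with $K_0(\operatorname{End}_R(M))$, but makes the comparison directly. It needs no quotient category, and neither Heller's theorem nor that of Fuller and Shutters.
* The proof of Theorem B (§§3–4) uses a different method. It needs neither Theorem A nor any of the tools listed above, and it uses no duality or Kodaira-type vanishing. Beyond basic homological algebra, its inputs are the Cayley–Hamilton theorem and the finiteness of coherent cohomology under proper maps.
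* The method gives the following stronger result when combined with an argument of Kovács (§5). It is not used in the proofs of Theorems A and B.

**Theorem C.** *Let $R$ be an excellent normal domain that contains $\mathbb Q$ and has a dualizing complex. Suppose that some module-finite $R$-algebra $\Lambda$, faithful over $R$, has finite global dimension. Then $R$ is Cohen–Macaulay and has rational singularities.*

Excellence and a dualizing complex are automatic for rings essentially of finite type over a field and for complete local rings. For such normal domains in characteristic zero, an NCR therefore always implies rational singularities. This answers [DITV, Question 3.1] for these rings, and with it the question of Stafford and Van den Bergh [SV, Question 5.2] recalled in [DITV, §3].

## 2. Proof of Theorem A

Put $E=\operatorname{End}_R(M)$. It is module-finite over $R$, hence noetherian. Let $K_0(E)$ be the Grothendieck group of finitely generated projective right $E$-modules. We show that
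$$\theta\colon K_0(E)\to G,\qquad [P]\mapsto[P\otimes_EM]$$
is surjective and that its source is finitely generated. The passage between $P$ and $P\otimes_EM$ is Auslander's projectivization [A].

**The map $\theta$ is surjective.** Let $X$ be a finitely generated $R$-module. Choose a resolution
$$0\to P_n\to\dots\to P_0\to\operatorname{Hom}_R(M,X)\to0 \tag{1}$$
by finitely generated projective right $E$-modules. Tensor–Hom adjunction gives a complex of $R$-modules
$$C\colon\quad 0\to P_n\otimes_EM\to\dots\to P_0\otimes_EM\to X\to0 .$$
The natural map $P\to\operatorname{Hom}_R(M,P\otimes_EM)$ is bijective for $P=E$, hence for each $P_i$. Thus $\operatorname{Hom}_R(M,C)$ is the exact complex (1).

For $f\colon M\to R$ and $m\in M$, multiplication by $f(m)$ on $C$ factors through this exact complex:
$$C\xrightarrow{\ c\,\mapsto\, f(-)c\ }\operatorname{Hom}_R(M,C)\xrightarrow{\ \varphi\,\mapsto\,\varphi(m)\ }C .$$
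So $\tau$ kills the homology of $C$, which is therefore supported in $\operatorname{NG}(M)$. Taking the Euler characteristic of $C$ gives $[X]=\sum_i(-1)^i\theta[P_i]$ in $G$.

**The group $K_0(E)$ is finitely generated.** This step is standard. Let $J$ be the Jacobson radical of $E$. By Nakayama's lemma, $\operatorname{rad}R$ kills every simple $E$-module. So $E/J$ is finite over the artinian ring $R/\operatorname{rad}R$, and is therefore semisimple. Hence $K_0(E/J)\cong\mathbb Z^s$, where $s$ is the number of simple $E$-modules.

Suppose that finitely generated projectives $P$ and $P'$ have the same class in $K_0(E/J)$. Then $P/PJ\cong P'/P'J$. Lift this isomorphism to a map $P\to P'$. The lift is surjective by Nakayama's lemma, so it splits. Its kernel $T$ then satisfies $T=TJ$, so $T=0$. Thus $K_0(E)$ embeds in $\mathbb Z^s$.

It follows that $G$ is generated by at most $s$ elements. ∎

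## 3. A trace lemma

A finite extension of a normal domain containing $\mathbb Q$ is split by the normalized trace. The following lemma runs the same argument with the usual alternating trace on a bounded complex of projective modules. Finite global dimension supplies that complex. The idea of studying rational singularities through splittings of this kind is due to Kovács [K]; see also Bhatt [B].

**Lemma.** *Let $R$ be a noetherian normal domain with fraction field $K$, and let $\Lambda$ be a module-finite $R$-algebra of finite global dimension. Suppose that $L$ is a finitely generated left $\Lambda$-module whose rank $r=\dim_K(L\otimes_RK)$ is invertible in $R$. Then for every proper birational morphism $\pi\colon Y\to\operatorname{Spec}R$ with $Y$ integral, the natural map*
$$u\colon R\to\mathbf R\Gamma(Y,\mathcal O_Y)$$
*has a left inverse in the derived category $D(R)$.*

*Proof.* Let $B$ be the ordered Čech complex of $\mathcal O_Y$ for a finite affine cover. It represents $\mathbf R\Gamma(Y,\mathcal O_Y)$, and $u(1)$ is the unit for its cup product.

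The complex $N=L\otimes_RB$ is the Čech complex of the coherent sheaf $\pi^*L$. It is a bounded complex of $\Lambda$-modules, and its cohomology is finitely generated because $\pi$ is proper. Since $\Lambda$ is noetherian of finite global dimension, there is a quasi-isomorphism
$$q\colon P\to N$$
from a bounded complex $P$ of finitely generated projective $\Lambda$-modules.

We define three maps of complexes of $R$-modules, where $\operatorname{Hom}^\bullet$ denotes the Hom complex:
$$B\xrightarrow{\ \alpha\ }\operatorname{Hom}^\bullet_\Lambda(P,N)\xleftarrow{\ q_*\ }\operatorname{Hom}^\bullet_\Lambda(P,P)\xrightarrow{\ t\ }R .$$

1. The complex $B$ acts $\Lambda$-linearly on $N$ by $b\cdot(\ell\otimes c)=\ell\otimes(b\cup c)$. Put $\alpha(b)(p)=b\cdot q(p)$. The Leibniz rule for $\cup$ says that $\alpha$ is a chain map.

2. The map $q_*$ is composition with $q$. It is a quasi-isomorphism because $P$ is a bounded complex of projectives.

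3. The map $t$ is zero outside degree $0$. For $\varphi=(\varphi^i\colon P^i\to P^i)_i$, put
$$t(\varphi)=\sum_i(-1)^i\operatorname{tr}_K(\varphi^i\otimes_RK).$$
Each $P^i$ is finitely generated over $R$, so by Cayley–Hamilton $\varphi^i$ satisfies a monic polynomial over $R$. The eigenvalues of $\varphi^i\otimes_R K$ are therefore integral over $R$, and so is their sum. Since $R$ is normal, $t(\varphi)\in R$. For $\psi$ of degree $-1$, the identity $\operatorname{tr}(ab)=\operatorname{tr}(ba)$ gives $t(d\psi+\psi d)=0$. So $t$ is a chain map.

The generic fibre of $\pi$ is $\operatorname{Spec}K$, so the cohomology of $P\otimes_RK\simeq N\otimes_RK$ is $L\otimes_RK$, placed in degree $0$. Hence
$$t(\mathrm{id}_P)=\sum_i(-1)^i\dim_K(P^i\otimes_RK)=r .$$
Since $\alpha(u(1))=q=q_*(\mathrm{id}_P)$, the morphism $r^{-1}\,t\circ(q_*)^{-1}\circ\alpha$ in $D(R)$ is a left inverse of $u$. ∎

## 4. Proof of Theorem B

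The ring $R$ is normal with connected spectrum, hence a domain. We may assume $R\ne k$. Put $U=\operatorname{Spec}R\setminus\{\mathfrak m\}$, and let $\pi\colon Y\to\operatorname{Spec}R$ be the blow-up of $\mathfrak m$. It is an isomorphism over $U$.

Choose a basis $x_1,\dots,x_e$ of $R_1$. Then $R[1/x_i]=A_i[x_i,x_i^{-1}]$ is a Laurent polynomial ring over its degree zero part $A_i$. The schemes $U\subseteq Y$ have the standard affine charts
$$U_i=\operatorname{Spec}A_i[x_i,x_i^{-1}]\ \subseteq\ Y_i=\operatorname{Spec}R[\mathfrak m/x_i]=\operatorname{Spec}A_i[x_i].$$
Let $B$ and $C$ be the Čech complexes of $\mathcal O_Y$ and $\mathcal O_U$ for these covers. We show that, for $n>0$, the restriction map $H^n(B)\to H^n(C)$ is both injective and zero.

**It is injective.** The terms of $C$ are finite sums of the graded rings $R[1/(x_{i_0}\cdots x_{i_p})]$, and $B$ is the part of $C$ of nonnegative degree for this grading. So $B$ is a direct summand of $C$ as a complex of $k$-vector spaces.

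**It is zero.** Let $M$ give an NCR. Being faithful, $M$ has positive rank, so the Lemma applies with $\Lambda=\operatorname{End}_R(M)$ and $L=M$. Thus $B\cong R\oplus Q$ in $D(R)$, where $Q$ is the cone of $u$. Each $Q[1/x_i]$ is acyclic, because $\pi$ is an isomorphism over $U_i$. For every $R[1/x_i]$-module $T$ and every $j$, we therefore have
$$\operatorname{Hom}_{D(R)}(Q,T[j])=\operatorname{Hom}_{D(R[1/x_i])}(Q[1/x_i],T[j])=0 .$$
Since $C$ is a bounded complex of finite sums of such modules, $\operatorname{Hom}_{D(R)}(Q,C)=0$. So the restriction $B\to C$ factors through $R$, which has no cohomology in positive degrees.

We conclude that $H^n(Y,\mathcal O_Y)=0$ for $n>0$.

Finally, $Y_i=\operatorname{Spec}A_i\times\mathbb A^1$ is covered by the open sets $x_i\ne0$ and $x_i\ne1$, and each of these is isomorphic to $U_i$. So $Y$ is normal and has rational singularities. For a resolution $Z\to Y$, the Leray spectral sequence gives
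$$H^n(Z,\mathcal O_Z)=H^n(Y,\mathcal O_Y)=0\qquad(n>0).$$
As $Z\to\operatorname{Spec}R$ is also a resolution, $\operatorname{Spec}R$ has rational singularities. ∎

## 5. Proof of Theorem C

For the stronger theorem we apply the Lemma to a resolution and follow Kovács [K]. Let $\omega^\bullet$ be a dualizing complex of $R$, and put $\mathbb D=\mathbf R\operatorname{Hom}_R(-,\omega^\bullet)$. We use three published results.

* **Resolution of singularities.** There is a proper birational morphism $\pi\colon Y\to\operatorname{Spec}R$ with $Y$ regular and integral. This is due to Hironaka, and in this generality to Temkin [T, Theorem 1.1].
* **Grothendieck duality** [H]. After shifting $\omega^\bullet$, the complex $\pi^!\omega^\bullet$ is an invertible sheaf $\omega_Y$, and $\mathbb D\,\mathbf R\Gamma(Y,\mathcal O_Y)\cong\mathbf R\Gamma(Y,\omega_Y)$.
* **Grauert–Riemenschneider vanishing.** We have $H^n(Y,\omega_Y)=0$ for $n>0$. In this generality the result is due to Murayama [M, Theorem B(i)].

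By the last two results, $\mathbb D\,\mathbf R\Gamma(Y,\mathcal O_Y)$ is the torsion-free module $W=H^0(Y,\omega_Y)$, placed in degree $0$.

The Lemma, with $L=\Lambda$, gives $\mathbf R\Gamma(Y,\mathcal O_Y)\cong R\oplus Q$. Here $Q$ has bounded, finitely generated cohomology, and $Q\otimes_RK=0$ for the fraction field $K$ of $R$. Dualizing, we obtain
$$W\cong\omega^\bullet\oplus\mathbb DQ .$$
Thus $\mathbb DQ$ is a torsion-free module with $\mathbb DQ\otimes_RK=0$, so it is zero. Hence $Q\cong\mathbb D\mathbb DQ=0$, and $R$ has rational singularities. Moreover $\omega^\bullet\cong W$ is concentrated in a single degree, so $R$ is Cohen–Macaulay. ∎
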